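\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\mM}{{\mathscr M}}
\newcommand{\SR}{S^{\{b\}}_{\{a\}}}
\newcommand{\SB}{S^{(b)}_{(a)}}
\newcommand{\ER}{\breve{\mathcal E}^{\{b\}}_{(a)}}
\newcommand{\EB}{\breve{\mathcal E}^{(b)}_{\{a\}}}

\begin{document}

\title[An elementary proof of the inclusion theorem]{An elementary proof
of the inclusion theorem for the Moyal multiplier algebras of spaces of
type $S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{53D55, 35S05, 46F05}
\keywords{Weyl-Moyal product, multiplier algebras, Gelfand-Shilov spaces,
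Palamodov spaces, pseudodifferential operators}

\begin{abstract}
We give a short proof of Soloviev's theorem that Palamodov spaces of type
$\mathscr E$ are continuously embedded in the Moyal multiplier algebras
of generalized Gelfand-Shilov spaces. The theorem is derived from one
bilinear inequality depending on a scale parameter. Large values of the
parameter give the inductive case and small values give the projective
case. The proof needs neither convolutor spaces nor the duality theory
of inductive and projective limits.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The composition of Weyl symbols on the phase space $\R^{2d}$ is expressed
by the Weyl-Moyal product
\begin{equation}\label{1.1}
(f\star_\hbar g)(x)=(\pi\hbar)^{-2d}\iint f(x-x')\,g(x-x'')\,
e^{(2i/\hbar)x'\cdot Jx''}\,dx'dx'',
\end{equation}
where $J=\left(\begin{smallmatrix}0&I_d\\-I_d&0\end{smallmatrix}\right)$.
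When a space of test functions is closed under this product, the product
extends by duality to an algebra of multipliers, and it is natural to ask
which growing functions belong to that algebra. For the Schwartz space,
Gracia-Bond\'{\i}a and V\'arilly~\cite{GV} showed that it contains the
space $\mathcal O_C$. For the Gelfand-Shilov spaces of type
$S$~\cite{GS}, the role of $\mathcal O_C$ is taken by spaces of type
$\mathscr E$, which go back to Palamodov~\cite{Pal}. Following his
earlier work~\cite{S07,S11,S19,S20}, Soloviev proved in
\cite[Theorem~6.2]{S} that these spaces are continuously embedded in the
corresponding multiplier algebras, in both the inductive and the
projective setting.

The proof in~\cite{S} is indirect. It starts from a theorem
of~\cite{S19} which places the duals of a second family of spaces of type
$\mathscr E$ among the twisted convolution multipliers. That inclusion is
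shown to be continuous by means of the closed graph and Banach-Steinhaus
theorems. The topologies of the convolutor spaces are then determined,
their strong duals are identified with the Palamodov spaces, and the
result is transferred by the Fourier transformation.

Here we prove the same theorem, under the same hypotheses, by estimating
the product itself. We write
$h\star_\hbar f$ as the value on the diagonal $y=x$ of the function
\[
U(x,y)=(2\pi)^{-d}\int h\bigl(y-\tfrac\hbar2J\zeta\bigr)\,
\widehat f(\zeta)\,e^{ix\cdot\zeta}\,d\zeta .
\]
For fixed $y$, this is the inverse Fourier transform of an ordinary
product, so Leibniz's formula shows that it is a test function of $x$.
Its decrease in $x$ cancels its growth in $y$ on the diagonal. The
resulting inequality gives the inclusions and their continuity at once.

The ingredients are familiar. The representation of left multiplication
as a pseudodifferential operator with symbol $h(x-\frac\hbar2J\zeta)$ is
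basic to Rieffel's work~\cite[Ch.~3]{R} (see also~\cite{CM}), and
freezing the space variable of a symbol is a standard device. The closest
earlier estimates are those of Cappiello and Toft~\cite{CT} and of
Abdeljawad, Cappiello, and Toft~\cite{ACT}, who proved the continuity of
infinite order operators on the Gelfand-Shilov spaces defined by Gevrey
sequences. Our inequality is a quantitative counterpart of their
continuity theorems, for symbols of the above form and general defining
sequences. What we add is the observation that it has a brief proof and
yields the whole of the embedding theorem. No result of the cited papers
is used in the proofs.

Section~\ref{S2} fixes the notation and recalls, with proofs, three
classical facts about spaces of type $S$. The bilinear inequality is
established in Section~\ref{S3}, and the embedding theorem
(Theorem~\ref{T4.2}) is deduced from it in Section~\ref{S4}. In
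Section~\ref{S5}, we comment on the scope of the argument.

\section{Preliminaries and notation}\label{S2}

As in~\cite{S}, let $a=(a_k)_{k\ge0}$ and $b=(b_k)_{k\ge0}$ be
nondecreasing, logarithmically convex sequences with $a_0=b_0=1$, each
satisfying a bound of the form $c_{k+l}\le KH^{k+l}c_kc_l$. We assume
throughout that $b_k\subset a_k$, which means that $b_k\le CL^ka_k$ for
some $C$ and $L$. Since $a_0=b_0=1$, all these constants can be absorbed
into one number $H\ge2$, and we have
\begin{gather}
a_ka_l\le a_{k+l}\le H^{k+l}a_ka_l,\qquad
b_kb_l\le b_{k+l}\le H^{k+l}b_kb_l,\label{2.1}\\
b_k\le H^ka_k.\label{2.2}
\end{gather}
The lower bounds in~\eqref{2.1} come from logarithmic convexity. We are
free to enlarge $H$.

All functions are defined on $\R^{2d}$. We put $|x|=\max_j|x_j|$ and, for
a multi-index $\alpha$, write $a_\alpha=a_{|\alpha|}$ and
$b_\alpha=b_{|\alpha|}$. For smooth functions and $r>0$, let
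\[
\|f\|_r=\sup_{x,\alpha,\beta}
\frac{|x^\alpha\partial^\beta f(x)|}{r^{|\alpha+\beta|}a_\alpha b_\beta},
\qquad
\|g\|^*_r=\sup_{\zeta,\alpha,\beta}
\frac{|\zeta^\beta\partial^\alpha g(\zeta)|}
{r^{|\alpha+\beta|}a_\alpha b_\beta},
\]
and let $S_r$ be the space of functions with $\|f\|_r<\infty$. The
generalized Gelfand-Shilov spaces are
\[
\SR=\bigcup_{r>0}S_r,\qquad \SB=\bigcap_{r>0}S_r .
\]
(The usual definition, with separate parameters for $\alpha$ and $\beta$,
gives the same spaces and topologies by cofinality.) With the weight
function $w(t)=\sup_{k\ge0}t^k/a_k$, let $\cE^{b,B}_{a,A}$ be the space
of smooth functions for which the norm
\[
\|h\|^A_B=\sup_{x,\beta}
\frac{|\partial^\beta h(x)|}{w(|x|/A)\,B^{|\beta|}b_\beta}
\]
is finite. The Palamodov spaces in question are
\begin{equation}\label{2.3}
\ER=\bigcup_{B>0}\,\bigcap_{A>0}\cE^{b,B}_{a,A},\qquad
\EB=\bigcup_{A>0}\,\bigcap_{B>0}\cE^{b,B}_{a,A}.
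\end{equation}
Unions carry the locally convex inductive topology and intersections the
projective topology. As in~\cite{S}, the space of type $S$ under
consideration is assumed to be nontrivial.

The Fourier transform is
$Ff(\zeta)=\widehat f(\zeta)=(2\pi)^{-d}\int f(x)e^{-ix\cdot\zeta}dx$.
In Sections~\ref{S2} and~\ref{S3}, the letter $C$ stands for constants
that depend only on $d$, $a$, $b$, $H$, and $r$. The first lemma is the
Fourier transformation theorem of Gelfand and Shilov~\cite[Ch.~IV]{GS},
with the change of scale made explicit.

\begin{lemma}\label{L2.1}
For every $r>0$,
\[
\|F^{\pm1}f\|^*_{H^2r}\le C\|f\|_r,\qquad
\|F^{\pm1}g\|_{H^2r}\le C\|g\|^*_r .
\]
Moreover, if $S_r\ne\{0\}$, then
\begin{equation}\label{2.4}
k!\le C(Hr)^{2k}a_kb_k\qquad(k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We use only~\eqref{2.1}, which is symmetric in $a$ and $b$, so it
suffices to prove~\eqref{2.4} and the first inequality. We may suppose
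that $S_r\ne\{0\}$. Fix $\varphi\in S_r$ and $y$ with $\varphi(y)\ne0$.
After a reflection, we may take $y_1\ge0$. Integration by parts gives
\[
k!\,|\varphi(y)|=\Bigl|\int_0^\infty
t^k\,(\partial_1^{k+1}\varphi)(y+te_1)\,dt\Bigr|
\le\int_0^\infty
\frac{\|\varphi\|_r\,r^{2k+1}(a_k+r^2a_{k+2})\,b_{k+1}}{1+t^2}\,dt,
\]
because $t\le y_1+t$. By~\eqref{2.1}, this implies~\eqref{2.4}.

Now let $\|f\|_r\le1$. Inserting the factor $1+|x|^{2d+1}$ and
using~\eqref{2.1}, we get
$\int|x^\alpha\partial^\beta f|\,dx\le
C(Hr)^{|\alpha+\beta|}a_\alpha b_\beta$. Together with~\eqref{2.4} and
$\gamma!\le|\gamma|!$, this yields
\begin{multline*}
|\zeta^\beta\partial^\alpha F^{\pm1}f(\zeta)|
\le\int|\partial^\beta(x^\alpha f)|\,dx
\le\sum_{\gamma\le\alpha,\ \gamma\le\beta}
\binom\alpha\gamma\binom\beta\gamma\gamma!
\int|x^{\alpha-\gamma}\partial^{\beta-\gamma}f|\,dx\\
\le C(2Hr)^{|\alpha+\beta|}a_\alpha b_\beta .
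\end{multline*}
It remains to note that $2H\le H^2$.
\end{proof}

By nontriviality, \eqref{2.4} holds for some $r$. In view
of~\eqref{2.2}, it forces $a_k^{1/k}\to\infty$, and hence $w$ is finite
everywhere. As $w$ is nondecreasing and $w\ge1$, we also have
\begin{equation}\label{2.5}
w(t+t')\le w(2t)\,w(2t')\qquad(t,t'\ge0).
\end{equation}

\begin{lemma}\label{L2.2}
For every $s>0$,
\begin{align}
w\Bigl(\frac{|x|}{H^2s}\Bigr)\,|x^\alpha\partial^\beta f(x)|
&\le\|f\|_s\,(Hs)^{|\alpha+\beta|}a_\alpha b_\beta,\label{2.6}\\
w\Bigl(\frac{|\zeta|}{H^2s}\Bigr)\,|\zeta^\beta\partial^\alpha g(\zeta)|
&\le\|g\|^*_s\,(Hs)^{|\alpha+\beta|}a_\alpha b_\beta.\label{2.7}
\end{align}
\end{lemma}

\begin{proof}
Since $|\zeta|=|\zeta_j|$ for some $j$, it follows from~\eqref{2.1}
and~\eqref{2.2} that
\[
|\zeta|^k|\zeta^\beta\partial^\alpha g(\zeta)|
\le\|g\|^*_s\,s^{k+|\alpha+\beta|}a_\alpha b_{k+|\beta|}
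\le\|g\|^*_s\,(H^2s)^ka_k\,(Hs)^{|\alpha+\beta|}a_\alpha b_\beta .
\]
Dividing by $(H^2s)^ka_k$ and taking the supremum over $k$
gives~\eqref{2.7}. The proof of~\eqref{2.6} is the same, with
$a_{k+|\alpha|}\le H^{k+|\alpha|}a_ka_\alpha$.
\end{proof}

The last lemma is usually obtained from the theory of compact inductive
limits~\cite{K}, but it is easy to check by hand.

\begin{lemma}\label{L2.3}
A bounded set $Q\subset\SR$ is bounded in the norm $\|\cdot\|_r$ for all
sufficiently large $r$.
\end{lemma}

\begin{proof}
The norms decrease with $r$. If the assertion fails, then for each
integer $m\ge1$ there are $x_m,\alpha_m,\beta_m$ such that the seminorm
\[
p_m(f)=\frac{|x_m^{\alpha_m}\partial^{\beta_m}f(x_m)|}
{m^{|\alpha_m+\beta_m|}a_{\alpha_m}b_{\beta_m}}
\]
exceeds $m$ at some point of $Q$. For each $r$, we have
$p_m(f)\le(r/m)^{|\alpha_m+\beta_m|}\|f\|_r$, and the coefficient is at
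most $1$ when $m\ge r$. Hence $\sup_mp_m$ is a continuous seminorm on
$\SR$. It is unbounded on $Q$, a contradiction.
\end{proof}

\section{The Weyl-Moyal product as a pseudodifferential operator}
\label{S3}

For a real $2d\times2d$ matrix $\Theta$, we set
\begin{equation}\label{3.1}
P_\Theta(h,f)(x)=(2\pi)^{-d}\int h(x-\Theta\zeta)\,\widehat f(\zeta)\,
e^{ix\cdot\zeta}\,d\zeta .
\end{equation}
Thus $P_0(h,f)=hf$. Substituting $x'=\frac\hbar2J\zeta$ in~\eqref{1.1}
and integrating over $x''$, we find that for Schwartz functions $f$
and $g$,
\begin{equation}\label{3.2}
g\star_\hbar f=P_{\hbar J/2}(g,f),\qquad
f\star_\hbar g=P_{-\hbar J/2}(g,f).
\end{equation}
The second formula follows from the first, because interchanging $x'$ and
$x''$ in~\eqref{1.1} shows that $f\star_\hbar g=g\star_{-\hbar}f$.

\begin{theorem}\label{T3.1}
Let $H$ be so large that $\sum_{j,k}|\Theta_{jk}|\le H$, and let
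$\kappa=H^9$. If $r>0$, $f\in S_r$, and $\|h\|^{\kappa r}_r<\infty$, then
the integral~\eqref{3.1} converges absolutely and
\begin{equation}\label{3.3}
\|P_\Theta(h,f)\|_{\kappa r}\le C\,\|h\|^{\kappa r}_r\,\|f\|_r .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\|h\|^{\kappa r}_r\le1$ and $\|f\|_r\le1$. Put
\[
W(y)=w\Bigl(\frac{|y|}{H^8r}\Bigr),\qquad
g_{\gamma,y}(\zeta)=(\partial^\gamma h)(y-\Theta\zeta)\,
\widehat f(\zeta).
\]
We first estimate the two factors of $g_{\gamma,y}$. By~\eqref{2.5},
$w(|y-\Theta\zeta|/(\kappa r))\le W(y)\,w(|\zeta|/(H^4r))$. Each
differentiation with respect to $\zeta$ contributes a factor at most $H$
by the chain rule, and
$b_{\mu+\gamma}\le H^{2|\mu|+|\gamma|}a_\mu b_\gamma$ by~\eqref{2.1}
and~\eqref{2.2}. Therefore,
\[
\bigl|\partial^\mu_\zeta[(\partial^\gamma h)(y-\Theta\zeta)]\bigr|
\le(Hr)^{|\gamma|}b_\gamma W(y)\cdot(H^3r)^{|\mu|}a_\mu\,
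w\Bigl(\frac{|\zeta|}{H^4r}\Bigr).
\]
For the second factor, Lemma~\ref{L2.1} and~\eqref{2.7} with $s=H^2r$
give
\[
w\Bigl(\frac{|\zeta|}{H^4r}\Bigr)\,
|\zeta^\beta\partial^\nu\widehat f(\zeta)|
\le C(H^3r)^{|\nu+\beta|}a_\nu b_\beta .
\]
Leibniz's formula and the inequality $a_\mu a_\nu\le a_{\mu+\nu}$ now
show that
\begin{equation}\label{3.4}
\|g_{\gamma,y}\|^*_{H^4r}\le C(Hr)^{|\gamma|}b_\gamma W(y).
\end{equation}

Let $U(x,y)=(F^{-1}g_{0,y})(x)$, so that $P_\Theta(h,f)(x)=U(x,x)$.
By~\eqref{3.4}, each $g_{\gamma,y}$ decreases rapidly, locally uniformly
in $y$. Hence $U$ is smooth and
$\partial_y^\gamma U(\cdot,y)=F^{-1}g_{\gamma,y}$. Applying
Lemma~\ref{L2.1} to~\eqref{3.4}, and then~\eqref{2.6} with $s=H^6r$, we
obtain
\[
W(x)\,|x^\alpha\partial_x^\delta\partial_y^\gamma U(x,y)|
\le C(H^7r)^{|\alpha+\delta+\gamma|}a_\alpha b_\delta b_\gamma\,W(y).
\]
At $y=x$ the weights cancel, and so
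\[
|x^\alpha\partial^\beta P_\Theta(h,f)(x)|
\le\sum_{\gamma\le\beta}\binom\beta\gamma
\bigl|x^\alpha(\partial_x^{\beta-\gamma}\partial_y^\gamma U)(x,x)\bigr|
\le C(2H^7r)^{|\alpha+\beta|}a_\alpha b_\beta .
\]
Since $2H^7\le\kappa$, this proves~\eqref{3.3}.
\end{proof}

\begin{lemma}\label{L3.2}
Under the assumptions of Theorem~\ref{T3.1}, let $\Theta$ be
antisymmetric and let $g\in S_r$. Then
\begin{equation}\label{3.5}
\int P_\Theta(h,f)\,g\,dx=\int h\,P_{-\Theta}(g,f)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{3.4} with $\gamma=0$, the integral
$\int|h(x-\Theta\zeta)\widehat f(\zeta)|\,d\zeta$ is at most a constant
times $W(x)$, and $Wg$ is integrable by~\eqref{2.6} with $s=r$. The
left-hand side of~\eqref{3.5} is therefore an absolutely convergent
double integral. Substitute $x=y+\Theta\zeta$ in it and integrate first
over $\zeta$. Since $x\cdot\zeta=y\cdot\zeta$, the result is the
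right-hand side.
\end{proof}

\section{Embedding of the spaces of type $\mathscr E$ in the Moyal
multiplier algebras}\label{S4}

In this section, $(S,\cE)$ denotes either of the pairs $(\SR,\ER)$ and
$(\SB,\EB)$. We have $S\subset\cE$, because $\|f\|^A_r\le\|f\|_r$ for all
$A$. The space $\cL(S)$ of continuous linear operators on $S$ is given
the topology of bounded convergence. This topology is defined by the
seminorms $T\mapsto\sup_{f\in Q}p(Tf)$, where $Q\subset S$ is bounded and
$p$ is a continuous seminorm on $S$.

\begin{proposition}\label{P4.1}
For every real matrix $\Theta$, the assignment
$h\mapsto P_\Theta(h,\cdot)$ is a continuous linear map of $\cE$ into
$\cL(S)$.
\end{proposition}

\begin{proof}
By the definition of the inductive topology, it suffices to consider the
restriction of the map to each intersection in~\eqref{2.3}. Fix $Q$ and
$p$ as above, and take $\kappa$ from Theorem~\ref{T3.1}.

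Let $S=\SR$ and fix $B$. For all $r\ge B$, we have
$\|h\|^{\kappa r}_r\le\|h\|^{\kappa r}_B$, so $\|\cdot\|^{\kappa r}_r$ is
a continuous norm on $\bigcap_A\cE^{b,B}_{a,A}$. For $h$ in this space,
\eqref{3.3} holds for all large $r$, whence $P_\Theta(h,\cdot)\in\cL(S)$.
By Lemma~\ref{L2.3}, we can choose $r\ge B$ so that $Q$ is bounded in
$S_r$. On $S_{\kappa r}$, the seminorm $p$ is dominated by a multiple of
$\|\cdot\|_{\kappa r}$. Hence~\eqref{3.3} gives
\begin{equation}\label{4.1}
\sup_{f\in Q}p\bigl(P_\Theta(h,f)\bigr)\le C'\|h\|^{\kappa r}_r
\end{equation}
with $C'$ independent of $h$. This is the required continuity.

Let $S=\SB$ and fix $A$. For all $r\le A/\kappa$, we have
$\|h\|^{\kappa r}_r\le\|h\|^A_r$, so $\|\cdot\|^{\kappa r}_r$ is a
continuous norm on $\bigcap_B\cE^{b,B}_{a,A}$. For $h$ in this space,
\eqref{3.3} holds for all small $r$, whence $P_\Theta(h,\cdot)\in\cL(S)$.
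Choose $r\le A/\kappa$ so small that $p$ is dominated by a multiple of
$\|\cdot\|_{\kappa r}$. Since $Q$ is bounded in every norm $\|\cdot\|_r$,
we again obtain~\eqref{4.1}.
\end{proof}

In particular, \eqref{3.2} shows that $S$ is closed under $\star_\hbar$
and that the product is separately continuous. For $u\in S'$ and
$f\in S$, one can therefore define $u\star_\hbar f$ and $f\star_\hbar u$
in $S'$ by
\begin{equation}\label{4.2}
\langle u\star_\hbar f,g\rangle=\langle u,f\star_\hbar g\rangle,\qquad
\langle f\star_\hbar u,g\rangle=\langle u,g\star_\hbar f\rangle
\qquad(g\in S).
\end{equation}
The Moyal multiplier algebra $\mM_\hbar(S)$ consists of those $u\in S'$
for which both $f\mapsto u\star_\hbar f$ and $f\mapsto f\star_\hbar u$
belong to $\cL(S)$. Its topology is the weakest one for which these two
operators depend continuously on $u$. Functions are regarded as
functionals through $\langle h,g\rangle=\int hg\,dx$.

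\begin{theorem}[{Soloviev~\cite[Theorem~6.2]{S}}]\label{T4.2}
Let $b_k\subset a_k$. Then there are continuous embeddings
\[
\ER\hookrightarrow\mM_\hbar\bigl(\SR\bigr),\qquad
\EB\hookrightarrow\mM_\hbar\bigl(\SB\bigr).
\]
\end{theorem}

\begin{proof}
Let $h\in\cE$. By Proposition~\ref{P4.1} with $\Theta=0$, multiplication
by $h$ is continuous on $S$, so $h$ defines an element of $S'$. Put
$\Theta=\hbar J/2$ and take $f,g\in S$. There is an $r$ for which
$\|f\|_r$, $\|g\|_r$, and $\|h\|^{\kappa r}_r$ are all finite: any large
$r$ will do for $\SR$, and any small $r$ for $\SB$. By~\eqref{4.2},
\eqref{3.2}, and Lemma~\ref{L3.2} applied to $\pm\Theta$,
\begin{align*}
\langle h\star_\hbar f,g\rangle&=\int h\,P_{-\Theta}(g,f)\,dx
=\int P_\Theta(h,f)\,g\,dx,\\
\langle f\star_\hbar h,g\rangle&=\int h\,P_{\Theta}(g,f)\,dx
=\int P_{-\Theta}(h,f)\,g\,dx .
\end{align*}
Thus left and right multiplication by $h$ are the operators
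$P_{\pm\Theta}(h,\cdot)$. Proposition~\ref{P4.1} now states precisely
that $h\in\mM_\hbar(S)$ and that the map $\cE\to\mM_\hbar(S)$ is
continuous.

It remains to check that this map is injective. Suppose that
$\int hg\,dx=0$ for all $g\in S$. For $\varphi\in S$, the function
$g=\bar h\bar\varphi\varphi$ lies in $S$, since $\bar h$ and
$\bar\varphi$ belong to $\cE$. Hence $h\varphi=0$. Expanding
$x^\alpha=((x-y)+y)^\alpha$ and using $|y|^k\le w(|y|/r)\,r^ka_k$, we get
$\|\varphi(\cdot-y)\|_{2r}\le w(|y|/r)\|\varphi\|_r$. So the nontrivial
space $S$ is translation invariant, its elements have no common zero, and
$h=0$.
\end{proof}

\section{Concluding remarks}\label{S5}

The number $\kappa$ in~\eqref{3.3} does not depend on $r$, and this is
why one inequality serves both kinds of spaces. The constants depend on
$\Theta$ only through $H$. Consequently, \eqref{4.1} holds uniformly for
$\hbar$ in a bounded set, including the value $\hbar=0$, at
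which~\eqref{3.2} is the pointwise product.

Antisymmetry of $\Theta$ is not needed for Theorem~\ref{T3.1} or
Proposition~\ref{P4.1}. The translation invariant star products
considered in~\cite[Sect.~6]{S} are given on test functions by
$P_\Theta$ with $\Theta=\frac\hbar2(J+\Sigma)$, where $\Sigma$ is a real
symmetric matrix. For such functions, the Fourier inversion formula gives
$P_\Theta(f,g)=P_{\Theta^T}(g,f)$. Proposition~\ref{P4.1} therefore shows
that the integrals $P_\Theta(h,\cdot)$ and $P_{\Theta^T}(h,\cdot)$ extend
left and right multiplication for these products to continuous maps
$\cE\to\cL(S)$.

Finally, the identification of the spaces~\eqref{2.3} with the strong
duals of the convolutor spaces~\cite[Corollary~4.5]{S} is of interest in
its own right. We have not reproved it. The argument above shows that the
embedding theorem does not depend on it.

\begin{thebibliography}{99}

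\bibitem{ACT} A.~Abdeljawad, M.~Cappiello, and J.~Toft,
\emph{Pseudo-differential calculus in anisotropic Gelfand-Shilov
setting}, Integral Equations Operator Theory \textbf{91} (2019);
arXiv:1805.03497.

\bibitem{CM} R.~A.~H.~M.~Cabral and S.~T.~Melo, \emph{On Rieffel's
conjecture characterizing a deformed algebra as Heisenberg smooth
operators}, arXiv:2302.10990.

\bibitem{CT} M.~Cappiello and J.~Toft, \emph{Pseudo-differential
operators in a Gelfand-Shilov setting}, Math. Nachr. \textbf{290} (2017),
738--755; arXiv:1505.04096.

\bibitem{GS} I.~M.~Gelfand and G.~E.~Shilov, \emph{Generalized
Functions}, Vol.~2, Academic Press, New York, 1968.

\bibitem{GV} J.~M.~Gracia-Bond\'{\i}a and J.~C.~V\'arilly, \emph{Algebras
of distributions suitable for phase-space quantum mechanics.~I}, J. Math.
Phys. \textbf{29} (1988), 869--879.

\bibitem{K} H.~Komatsu, \emph{Projective and injective limits of weakly
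compact sequences of locally convex spaces}, J. Math. Soc. Japan
\textbf{19} (1967), 366--383.

\bibitem{Pal} V.~P.~Palamodov, \emph{Fourier transforms of infinitely
differentiable functions of rapid growth}, Trudy Moskov. Mat. Obshch.
\textbf{11} (1962), 309--350 (in Russian).

\bibitem{R} M.~A.~Rieffel, \emph{Deformation quantization for actions of
$\R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

\bibitem{S07} M.~A.~Soloviev, \emph{Star product algebras of test
functions}, Theor. Math. Phys. \textbf{153} (2007), 1351--1363.

\bibitem{S11} M.~A.~Soloviev, \emph{Moyal multiplier algebras of the test
function spaces of type $S$}, J. Math. Phys. \textbf{52} (2011), 063502.

\bibitem{S19} M.~A.~Soloviev, \emph{Spaces of type $S$ and deformation
quantization}, Teoret. Mat. Fiz. \textbf{201} (2019), 315--336.

\bibitem{S20} M.~A.~Soloviev, \emph{Characterization of the Moyal
multiplier algebras for the generalized spaces of type $S$}, Trudy Mat.
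Inst. Steklova \textbf{309} (2020), 290--303.

\bibitem{S} M.~A.~Soloviev, \emph{Inclusion theorems for the Moyal
multiplier algebras of generalized Gelfand-Shilov spaces},
arXiv:2007.13627.

\end{thebibliography}

\end{document}
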